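\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Ric}{Ric}
\numberwithin{equation}{section}

\begin{document}
\title[Negativity of $k$-scalar curvature]{Negativity and birational geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem of Wu and Yau, a projective manifold with a K\"ahler metric of negative holomorphic sectional curvature has ample canonical bundle. We prove that no birational information survives once this curvature is averaged over complex $2$-planes: every projective manifold of dimension at least two acquires a K\"ahler metric of negative 2nd scalar curvature after blow-ups along smooth centers of codimension two. In particular, rational manifolds of every dimension $m\ge2$ carry such metrics, which answers a question of Ni and Zheng. We also prove a sharp substitute for the bound they proposed: negative $k$-th scalar curvature forces the fibers of every Mori contraction to have dimension less than $k$. General complex tori show that projectivity is needed in the existence theorem.
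\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^m,g)$ is a compact connected K\"ahler manifold with K\"ahler form $\omega$ and curvature tensor $R$. A unit vector $v$ in the holomorphic tangent space $T'_xM$ has holomorphic sectional curvature $H(v)=R(v,\bar v,v,\bar v)$. Either sign of $H$ has strong algebraic consequences. If $H>0$, then $M$ is projective and rationally connected by the work of X. Yang \cite{Yang}. For the opposite sign there is the theorem of Wu and Yau \cite{WY}, in the form given by Tosatti and Yang \cite{TY}.

\medskip

{\it If $H<0$, then $M$ is projective and its canonical bundle $K_M$ is ample.}

\medskip

Ni and Zheng \cite{NZ} studied what remains of such statements when $H$ is replaced by its averages. If $\Sigma\subset T'_xM$ is a complex $k$-plane with unitary basis $E_1,\dots,E_k$, its {\em $k$-th scalar curvature} is
\begin{equation}\label{eq:Sk}
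S_k(\Sigma)=\sum_{i,j=1}^kR(E_i,\overline E_i,E_j,\overline E_j)=\frac{k(k+1)}2\int_{v\in\Sigma,\ |v|=1}H(v)\,d\mu(v),
\end{equation}
where $\mu$ is the invariant probability measure. The second equality is Berger's lemma. Thus $S_1=H$, $S_m$ is the scalar curvature, and a sign of $S_k$ on all $k$-planes is inherited by $S_l$ for $l\ge k$.

On the positive side much of the rigidity persists. Ni and Zheng proved that $S_2>0$ implies projectivity. Let $rd(M)$ be the rational dimension of $M$, that is, the dimension of a general fiber of its maximal rationally connected fibration. Heier and Wong \cite{HW} proved that $rd(M)\ge m-k+1$ for projective $M$ with $S_k>0$; see also \cite{ZZ}. Ni and Zheng asked for the algebro-geometric meaning of $S_k<0$, and in particular how large $rd(M)$ can be under this condition. They tentatively proposed the bound $rd(M)<k$. A related family of conditions is indeed rigid: Chu, Lee and Tam \cite{CLT} showed that negative $k$-Ricci curvature implies that $K_M$ is ample, whatever the value of $k$.

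For $k=m=2$ the proposed bound can be refuted from the literature. Some rational surfaces without holomorphic vector fields carry scalar-flat K\"ahler metrics \cite{KLP,RS}, and a small change of the K\"ahler class gives metrics of negative scalar curvature \cite{LS}. Products with very negatively curved manifolds then have $S_2<0$ and $rd=2$. This leaves the real question open: for $m\ge3$, does $S_2<0$ bound the rational dimension at all, or restrict the birational type in any other way? Our main result is that it does not.

\begin{theorem}\label{thm:main}
Let $X$ be a projective manifold of dimension $m\ge2$. There are a projective manifold $M$, obtained from $X$ by successive blow-ups along smooth centers of codimension two, and a holomorphic map $f:M\to\PP^1$ with the following property. For every $\epsilon>0$ there is a K\"ahler metric on $M$, in a rational class, such that
\begin{equation}\label{eq:main}
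H(v)\le\epsilon-|v^\top|^4\qquad\text{for every unit vector }v\in T'M,
\end{equation}
where $v^\top$ is the orthogonal projection of $v$ to $\ker df$. In particular
\begin{equation}\label{eq:mainS}
S_k\le\binom{k+1}2\epsilon-\binom k2,
\end{equation}
so that $S_k<0$ for all $2\le k\le m$ as soon as $\epsilon<\frac13$. One can also arrange that $H<0$ outside any prescribed neighborhood of a prescribed fiber of $f$.
\end{theorem}

\begin{corollary}\label{cor:rat}
Every projective variety of dimension $m\ge2$ is birational to a projective manifold with $S_2<0$. For each $0\le r\le m$ there is a projective $m$-fold with $S_2<0$ and rational dimension $r$, and for $r=m$ it can be taken rational.
\end{corollary}

So $S_2<0$ places no restriction on the Kodaira dimension, the plurigenera, the numbers $h^{p,0}$ or the fundamental group of a projective manifold. The theorem is optimal in a strong sense. Since $\ker df$ always contains a hyperplane, \eqref{eq:main} says that at each point $H$ is negative outside an arbitrarily thin cone around one complex line. Consequently, given any probability measure on the lines of $\CC^m$ other than a point mass, for small $\epsilon$ the corresponding average of $H$ is negative in every unitary frame. A point mass is the case of Wu and Yau. The term $\epsilon$ cannot be dropped, because a manifold with $H\le0$ contains no rational curve.

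Theorem \ref{thm:main} may be viewed as a birational counterpart of Lohkamp's theorem \cite{Loh} that negative Ricci curvature is unobstructed on manifolds of real dimension at least three. The closest results in K\"ahler geometry concern the full trace $S_m$. Sj\"ostr\"om Dyrefelt \cite{SD} proved that every projective variety has a birational model of constant scalar curvature, and Sha and Wang \cite{SW} found uniruled manifolds with no K\"ahler metric of nonnegative scalar curvature. Mohsen \cite{Moh} constructed complete intersections with $H<0$ in any projective manifold of sufficiently large dimension; these are necessarily of general type.

The theorem also gives a curvature criterion for projectivity that is necessary as well as sufficient.

\begin{corollary}\label{cor:proj}
A compact K\"ahler manifold of dimension at least two is projective if and only if it is bimeromorphic to a compact K\"ahler manifold $(M,g)$ with a holomorphic map $f:M\to\PP^1$ such that $H<0$ on $\ker df$.
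\end{corollary}

Although $S_k<0$ says nothing about a birational class, it does restrict the model. The bound proposed in \cite{NZ} becomes true when the rationally connected fibration is replaced by a Mori contraction.

\begin{theorem}\label{thm:mori}
Let $M$ be a projective manifold with a K\"ahler metric satisfying $S_k<0$, and let $\varphi:M\to Z$ be a morphism to a projective variety. If $F$ is an irreducible component of a fiber of $\varphi$ and $d=\dim F\ge k$, then $K_M\cdot[\omega]^{d-1}\cdot F>0$. In particular:
\begin{itemize}
\item[(i)] all fibers of every Mori contraction of $M$ have dimension less than $k$;
\item[(ii)] if $K_M$ is semiample, all fibers of the canonical morphism have dimension less than $k$, and so $\kappa(M)\ge m-k+1$;
\item[(iii)] if $k=2$ and $K_M$ is not nef, then $M$ is a conic bundle over a projective manifold, or the blow-up of a projective manifold along a smooth center of codimension two.
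\end{itemize}
\end{theorem}

The bound in (i) is attained by $\PP^{k-1}\times N$, where $N$ has $H<0$. Finally, the picture changes outside the projective category.

\begin{proposition}\label{prop:kahler}
Let $m\ge2$.
\begin{itemize}
\item[(i)] Let $X$ be a complex torus of dimension $m$ with no proper subvariety of positive dimension, for instance a very general one. No compact K\"ahler manifold bimeromorphic to $X$ has $S_k<0$ for any $k<m$.
\item[(ii)] There are non-projective compact K\"ahler $m$-folds with $S_2<0$.
\end{itemize}
\end{proposition}

We do not determine which non-projective bimeromorphic classes contain a manifold with $S_2<0$, and we do not claim a converse to Theorem \ref{thm:mori}.

The proof of Theorem \ref{thm:main} rests on a notion of negative curvature along the fibers of a map which makes sense for singular and non-reduced fibers. It is linear in the K\"ahler form, it can be checked one fiber at a time, and it is stable under composition and base change (Section 2). It holds for all finite maps, and for one pencil of hyperelliptic curves on a rational surface (Section 3). A model of $X$ is then assembled from these two ingredients (Section 4). Theorem \ref{thm:mori} and Proposition \ref{prop:kahler} are proved in Sections 5 and 6.

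Several of the ideas have precedents. The behavior of $H$ under sums of metrics goes back to Grauert and Reckziegel \cite{GR} and to Wu \cite{Wu}. Adding a large multiple of a metric from the base is the method of Cheung \cite{Che}, who treated smooth families with negatively curved base and fibers. Towers of curve fibrations come from Artin's good neighborhoods \cite{Art}. In Section 5 we realize a component of a fiber as a log canonical center, in the manner of Takayama \cite{Tak}.

\section{The curvature along the fibers of a map}

All manifolds in this section are compact and K\"ahler, and all maps are holomorphic. For a real $(1,1)$-form $\theta=\sqrt{-1}\sum\theta_{i\bar j}dz^i\wedge d\bar z^j$ write $\theta(v)=\sum\theta_{i\bar j}v^i\bar v^j$. For a holomorphic germ $c:(\CC,0)\to M$ put
$$
Q_\theta(c)=\frac{\partial^2}{\partial\tau\,\partial\bar\tau}\Big|_{\tau=0}\theta\big(c'(\tau)\big).
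$$
In local coordinates, with $v=c'(0)$, $w=c''(0)$ and summation over repeated indices,
\begin{equation}\label{eq:Q}
Q_\theta(c)=\theta(w)+2\operatorname{Re}\big(\partial_k\theta_{i\bar j}\,v^kv^i\bar w^j\big)+\partial_k\partial_{\bar l}\theta_{i\bar j}\,v^i\bar v^jv^k\bar v^l .
\end{equation}
Thus $Q_\theta$ is a continuous function of the $2$-jet of $c$, which we also denote by $c$. It is linear in $\theta$, and
\begin{equation}\label{eq:nat}
Q_{f^*\eta}(c)=Q_\eta(f\circ c),\qquad Q_{\ddb\phi}(c)=\partial_\tau^2\partial_{\bar\tau}^2(\phi\circ c)(0).
\end{equation}
If $\omega$ is a K\"ahler form, then \eqref{eq:Q} in normal coordinates reads
\begin{equation}\label{eq:curv}
Q_\omega(c)=|\nabla_vc'|^2-R(v,\bar v,v,\bar v).
\end{equation}
Hence $-R(v,\bar v,v,\bar v)$ is the minimum of $Q_\omega(c)$ over all $c$ with $c'(0)=v$.

Using a K\"ahler metric, define $\|c\|^4=|v|^4+|\nabla_vc'|^2$. This vanishes only for constant $2$-jets, and the $2$-jets with $\|c\|=1$ form a compact space. Under $\tau\mapsto\lambda\tau$, both $\|c\|^4$ and $Q_\theta(c)$ are multiplied by $|\lambda|^4$. We shall repeatedly use the following fact.

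\medskip

$(*)$ {\it Let $a$ and $b$ be continuous functions on a compact space, with $b\ge0$, and with $a>0$ wherever $b=0$. Then $a+Tb>0$ for all large $T$.}

\begin{definition}
Let $f:M\to B$ be a map. A $2$-jet $c$ in $M$ is {\em vertical} if the $2$-jet $f\circ c$ is constant. A closed real $(1,1)$-form $\theta$ on $M$ is {\em negatively curved along $f$} if $Q_\theta(c)>0$ for every nonconstant vertical $2$-jet $c$. The map $f$ is {\em negative} if such a form exists.
\end{definition}

Taking $v=0$ in \eqref{eq:Q} shows that such a form is positive on $\ker df$. If $B$ is a point, the definition says that $\theta$ is a K\"ahler form with $H<0$. At a point where $f$ is a submersion, the vertical $2$-jets are those of curves in the fiber. At a critical point of $f$ there can be others, and it is essential to include them.

\begin{lemma}\label{lem:comp}
Let $\theta$ be negatively curved along $p:M\to N$.
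\begin{itemize}
\item[(i)] If $\eta$ is negatively curved along $q:N\to B$, then $\theta+Tp^*\eta$ is negatively curved along $q\circ p$ for all large $T$.
\item[(ii)] Let $N'\to N$ be a map, and let $M'\subset M\times N'$ be a submanifold contained in $M\times_NN'$. Then the pull-back of $\theta$ is negatively curved along $M'\to N'$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Consider the compact space of $2$-jets $c$ with $\|c\|=1$ that are vertical for $q\circ p$. On it $Q_\eta(p\circ c)\ge0$, with equality only if $p\circ c$ is constant. In that case $Q_\theta(c)>0$. Now apply $(*)$.

(ii) A nonconstant $2$-jet in $M'$ with constant image in $N'$ projects to a nonconstant $2$-jet in $M$ with constant image in $N$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $f:M\to B$ be a map and $\theta_0$ a closed real $(1,1)$-form on $M$. Suppose that for each $b\in B$ there is a real function $\phi_b\in C^\infty(M)$ such that $\theta_b=\theta_0+\ddb\phi_b$ satisfies $Q_{\theta_b}(c)>0$ for all nonconstant vertical $2$-jets based on $f^{-1}(b)$. Then the class of $\theta_0$ contains a form that is negatively curved along $f$.
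\end{lemma}

\begin{proof}
The vertical $2$-jets with $\|c\|=1$ and $Q_{\theta_b}(c)\le0$ form a compact set whose image in $B$ misses $b$. So the hypothesis on $\theta_b$ holds over a neighborhood $U_b$ of $b$. Choose a finite cover by such neighborhoods $U_{b_j}$ and a subordinate partition of unity $\rho_j$, and put
$$
\theta=\theta_0+\ddb\sum_j(\rho_j\circ f)\,\phi_{b_j}.
$$
Let $c$ be a germ whose $2$-jet is vertical, and let $b=f(c(0))$. Then $f\circ c=b+O(\tau^3)$, and $f\circ c$ is holomorphic. Hence $\rho_j\circ f\circ c-\rho_j(b)$ lies in the ideal of smooth germs generated by $\tau^3$ and $\bar\tau^3$. The functional $\partial_\tau^2\partial_{\bar\tau}^2|_{\tau=0}$ annihilates this ideal. By \eqref{eq:nat},
$$
Q_\theta(c)=\sum_j\rho_j(b)\,Q_{\theta_{b_j}}(c),
$$
which is positive if the $2$-jet of $c$ is nonconstant.
\end{proof}

\begin{lemma}\label{lem:finite}
Every finite map $f:M\to B$ is negative, and the form can be taken $\partial\bar\partial$-exact.
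\end{lemma}

\begin{proof}
Take $\theta_0=0$. Choose $\phi_b$ equal to $|z|^2+|z|^4$ in coordinates centered at each of the finitely many points of $f^{-1}(b)$. At these points \eqref{eq:nat} gives $Q_{\ddb\phi_b}(c)=|w|^2+4|v|^4$. So Lemma \ref{lem:local} applies.
\end{proof}

The next estimate turns negativity along the fibers into a bound for the curvature of the total space. No assumption is made on the critical points of the map.

\begin{proposition}\label{prop:est}
Let $f:M\to B$ be negative, and let $\omega_B$ be a K\"ahler form on $B$. Let $K\subset B$ be a compact set, possibly empty, on which $\omega_B$ has negative holomorphic sectional curvature. For every $\epsilon>0$ there is a K\"ahler metric on $M$ that satisfies \eqref{eq:main} and has $H<0$ on $f^{-1}(K)$.
\end{proposition}

\begin{proof}
Let $\theta$ be negatively curved along $f$. Since $\theta$ is positive on $\ker df$, the form $\omega=\theta+T_0f^*\omega_B$ is K\"ahler for large $T_0$, by $(*)$. It is still negatively curved along $f$, because $Q_{f^*\omega_B}$ vanishes on vertical $2$-jets.

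Measure jets with $\omega$ and $\omega_B$. The function $\|f\circ c\|^4$ vanishes exactly on vertical $2$-jets. By $(*)$ and homogeneity, there are $A,\delta>0$ such that
\begin{equation}\label{eq:coer}
Q_\omega(c)+A\|f\circ c\|^4\ge\delta\|c\|^4\qquad\text{for all $2$-jets }c.
\end{equation}
Let $T\ge A$ and $\omega_T=\omega+Tf^*\omega_B$. Write $v=c'(0)$ and $u=df(v)$, and let $R^B$ and $R^T$ be the curvature tensors of $\omega_B$ and $\omega_T$. From \eqref{eq:curv} on $B$ and \eqref{eq:coer} we get
\begin{align*}
Q_{\omega_T}(c)&=Q_\omega(c)+T|\nabla_u(f\circ c)'|^2-TR^B(u,\bar u,u,\bar u)\\
&\ge\delta\,\omega(v)^2-A\,\omega_B(u)^2-TR^B(u,\bar u,u,\bar u).
\end{align*}
Minimizing over $c$ with $v$ fixed gives
\begin{equation}\label{eq:key}
R^T(v,\bar v,v,\bar v)\le-\delta\,\omega(v)^2+A\,\omega_B(u)^2+TR^B(u,\bar u,u,\bar u).
\end{equation}
For large $T$ the last two terms have nonpositive sum over $K$, so $\omega_T$ has $H<0$ on $f^{-1}(K)$.

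Now let $\omega_T(v)=1$, so that $\omega_B(u)\le1/T$. Let $\kappa\ge0$ be an upper bound for the holomorphic sectional curvature of $\omega_B$. The last two terms of \eqref{eq:key} sum to at most $(A+\kappa T)/T^2\le(1+\kappa)/T$. The orthogonal complement of $\ker df$ is the same for $\omega$ and for $\omega_T$, and the two metrics agree on $\ker df$. Hence $\omega(v)\ge\omega(v^\top)=\omega_T(v^\top)$. It follows that the metric $\delta\omega_T$ satisfies
$$
H(v)\le\frac{1+\kappa}{\delta T}-|v^\top|^4
$$
on its unit vectors. It remains to take $T$ large.
\end{proof}

Suppose that $\dim B=b<k$. Every $k$-plane $\Sigma$ contains a subspace of $\ker df$ of dimension $j=k-b$. On the unit sphere of $\Sigma$, the fourth power of the length of the projection to this subspace has mean $\frac{j(j+1)}{k(k+1)}$. So \eqref{eq:Sk} and \eqref{eq:main} give
\begin{equation}\label{eq:avg}
S_k\le\binom{k+1}2\epsilon-\binom{k-b+1}2 .
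\end{equation}
For example, if $N$ has $H<0$, then $\PP^{k-1}\times N\to\PP^{k-1}$ is negative, and so $\PP^{k-1}\times N$ has a metric with $S_k<0$.

\section{A pencil on a rational surface}

Here we construct the only negative map with fibers of positive dimension that is needed. A negatively curved metric on the normalization of a nodal fiber is not enough for Lemma \ref{lem:local}, because its potential need not take the same value on the two branches at the node. We use hyperelliptic curves so that a symmetry forces these values to agree.

\begin{proposition}\label{prop:surface}
There is a blow-up $S$ of $\PP^1\times\PP^1$ at $16$ distinct points with a negative map $h:S\to\PP^1$.
\end{proposition}

\begin{proof}
Let $x,y$ be the two projections of $\PP^1\times\PP^1$. Take a Lefschetz pencil in the very ample system of curves of degree $4$ in $x$ and degree $2$ in $y$. It has $16$ simple base points, and each singular member has exactly one singular point, an ordinary node \cite[Section 2.1]{Voi}. Let $S$ be the blow-up of the base points and $h:S\to\PP^1$ the resulting map. Its fibers are the members of the pencil, and $h$ is a submersion away from their nodes.

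Every member is irreducible. Otherwise it splits into two curves of bidegrees $(a,b)$ and $(4-a,2-b)$. Their intersection number $a(2-b)+b(4-a)$ is at least $2$, which is impossible with a single node. The arithmetic genus of a member is $3$. So the normalization $\nu:\tilde C\to C$ of any fiber has genus $2$ or $3$, and $x\circ\nu:\tilde C\to\PP^1$ is a double cover. Let $\iota$ be its involution.

Let $\theta_0=x^*\omega_{FS}$, where $\omega_{FS}$ has area one. We verify the hypothesis of Lemma \ref{lem:local} for a fiber $C$. Let $\lambda$ be the K\"ahler form of constant negative curvature on $\tilde C$ with $\int\lambda=\int\nu^*\theta_0=2$, and write
$$
\lambda=\nu^*\theta_0+\ddb u .
$$
Both $\lambda$ and $\nu^*\theta_0$ are invariant under $\iota$. Hence $u-u\circ\iota$ is constant, and being anti-invariant it is zero. If $C$ has a node, its two preimages are distinct points with the same value of $x$, so $\iota$ exchanges them. Therefore $u$ descends to a function on $C$.

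Near the node choose coordinates with $C=\{z_1z_2=0\}$, and write $\theta_0=\ddb\psi$. Put
$$
U_1(z_1)=(\psi+u)(z_1,0),\qquad U_2(z_2)=(\psi+u)(0,z_2).
$$
These are smooth potentials for $\lambda$ on the two branches, and $U_1(0)=U_2(0)$. The function
$$
\phi=U_1(z_1)+U_2(z_2)-U_1(0)-\psi
$$
is smooth and restricts to $u$ on $C$. Near the other points of $C$, take any smooth extension of $u$. A partition of unity gives a global smooth extension $\phi$ which is given by the displayed formula near the node.

Let $\theta=\theta_0+\ddb\phi$. At a smooth point of $C$, a vertical $2$-jet $c$ is the $2$-jet of a curve in $C$. So $Q_\theta(c)=Q_\lambda(c)$, which is positive for nonconstant $c$. Near the node, $\theta$ is the product of the metrics $\lambda$ on the two branches. There $Q_\theta(c_1,c_2)=Q_\lambda(c_1)+Q_\lambda(c_2)$, which is positive for every nonconstant $2$-jet $(c_1,c_2)$. Lemma \ref{lem:local} now applies.
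\end{proof}

\section{The construction in higher dimensions}

Call a morphism of projective manifolds an {\em admissible modification} if it is a composition of blow-ups along smooth centers of pure codimension two. The centers may be disconnected or empty. Put $Y_r=(\PP^1)^r$, a homogeneous space under $G_r=\mathrm{PGL}_2(\CC)^r$.

\begin{lemma}\label{lem:kleiman}
Let $a:A\to Y_r$ be a morphism from a projective manifold, and let $\beta:N\to Y_r$ be an admissible modification. For general $\gamma\in G_r$, the fiber product
$$
A'=\{(p,q)\in A\times N:\ a(p)=\gamma\beta(q)\}
$$
is a submanifold of $A\times N$, and $A'\to A$ is an admissible modification.
\end{lemma}

\begin{proof}
Factor $\beta$ as $N=N^{(n)}\to\dots\to N^{(0)}=Y_r$, with centers $Z_i\subset N^{(i)}$. Map each of these to $Y_r$ through $\gamma$. By Kleiman's transversality theorem \cite{Kle}, for general $\gamma$ the schemes
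$$
A_i=A\times_{Y_r}N^{(i)},\qquad W_i=A\times_{Y_r}Z_i
$$
are smooth of pure dimensions $\dim A$ and $\dim A-2$, where $W_i$ may be empty. Local equations $z_1,z_2$ of $Z_i$ pull back to equations of the scheme $W_i$ in $A_i$, so their differentials are independent along $W_i$. Locally over $A_i$, the space $A_{i+1}$ is $\{t_0z_1+t_1z_2=0\}\subset A_i\times\PP^1$. This is the blow-up of $A_i$ along $W_i$.
\end{proof}

\begin{proposition}\label{prop:tower}
For every $m\ge2$ there is an admissible modification $N_m\to Y_m$ with a negative map $f_m:N_m\to\PP^1$.
\end{proposition}

\begin{proof}
For $m=2$ take $N_2=S$ and $f_2=h$ from Proposition \ref{prop:surface}. Let $m\ge3$, and suppose that $N_{m-1}$ has been constructed. The manifold $A=S\times Y_{m-2}$ is an admissible modification of $Y_m$. By Lemma \ref{lem:comp}(ii), the map
$$
a=h\times\mathrm{id}:A\longrightarrow\PP^1\times Y_{m-2}=Y_{m-1}
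$$
is negative. Apply Lemma \ref{lem:kleiman} to $a$ and to $N_{m-1}\to Y_{m-1}$, and let $N_m$ be the resulting fiber product. It is an admissible modification of $A$, hence of $Y_m$. The projection $N_m\to N_{m-1}$ is negative by Lemma \ref{lem:comp}(ii). Its composition with $f_{m-1}$ is negative by Lemma \ref{lem:comp}(i).
\end{proof}

An arbitrary projective manifold is reached from $Y_m$ by a finite map.

\begin{lemma}\label{lem:cover}
Every projective manifold $X$ of dimension $m\ge2$ has an admissible modification $X'\to X$ with a finite morphism $X'\to Y_m$.
\end{lemma}

\begin{proof}
Let $L$ be very ample and $V=H^0(X,L^{2m+1})$. The space $V$ maps onto the direct sum of the spaces of $1$-jets at any $m+1$ distinct points. Indeed, for each point multiply $H^0(X,L)$ by the squares of $m$ sections, each vanishing at one of the other points and not at the given one.

Choose a general element $(s_1,s_1',\dots,s_m,s_m')$ of $V^{2m}$. For $t=(t_1,\dots,t_m)\in Y_m$, with $t_i=[t_{i0}:t_{i1}]$, put $s_{i,t}=t_{i0}s_i+t_{i1}s_i'$. Define
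$$
X'=\{(x,t)\in X\times Y_m:\ s_{1,t}(x)=\dots=s_{m,t}(x)=0\}.
$$
Introduce the $m$ pencils one at a time. At each stage $V$ pulls back to a base point free system. By Bertini's theorem the base locus $\{s_i=s_i'=0\}$ is smooth of codimension two, and the next stage is its blow-up. So $X'\to X$ is an admissible modification.

Suppose that the fiber of $X'\to Y_m$ over $t$ has positive dimension. Then it contains $m+1$ distinct points at which all the $s_{i,t}$ vanish and the differentials $ds_{i,t}$ are linearly dependent. For fixed $t$, the map $V^{2m}\to V^m$ given by $(s_{1,t},\dots,s_{m,t})$ is a linear surjection. For fixed $t$ and fixed points, the condition just described therefore has codimension $(m+1)^2$ in $V^{2m}$. The points and $t$ depend on only
$$
m(m+1)+m=(m+1)^2-1
$$
parameters. So for a general choice all fibers are finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
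Apply Lemma \ref{lem:kleiman} to the finite map $X'\to Y_m$ and to $N_m\to Y_m$, and let $M$ be the fiber product. Then $M\to X'\to X$ is an admissible modification. The projection $M\to N_m$ is finite, hence negative by Lemma \ref{lem:finite}. By Lemma \ref{lem:comp}(i), the composite
$$
f:M\longrightarrow N_m\xrightarrow{\ f_m\ }\PP^1
$$
is negative. Proposition \ref{prop:est} gives \eqref{eq:main}, and \eqref{eq:avg} with $b=1$ gives \eqref{eq:mainS}.

A neighborhood of the fiber over $t\in\PP^1$ contains $f^{-1}(U)$ for a small round disc $U$ about $t$. The complement $K=\PP^1\setminus U$ is a closed disc. Choose $\omega_B$ to agree near $K$ with a multiple of the Poincar\'e metric of a slightly larger disc. Then Proposition \ref{prop:est} also gives $H<0$ on $f^{-1}(K)$.

Finally, the form in Proposition \ref{prop:surface} has a rational class, and the form in Lemma \ref{lem:finite} is exact. We may normalize $\omega_B$ to have area one and take all the constants $T$, $T_0$ and $\delta$ rational. The resulting K\"ahler class is rational.
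\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rat}]
Apply the theorem to a resolution of singularities. For the second assertion, let $X$ be the product of $\PP^r$ with an abelian variety of dimension $m-r$, and recall that the rational dimension is a birational invariant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:proj}]
Necessity follows from \eqref{eq:main} with $\epsilon<1$. For sufficiency it is enough to show that $M$ is Moishezon, since this property is bimeromorphically invariant and a K\"ahler Moishezon manifold is projective. If $f$ is constant, apply \cite{TY}.

Otherwise let $F$ be a smooth fiber. By the Gauss equation each component of $F$ has $H<0$, so $K_M|_F=K_F$ is ample by \cite{TY}. Fix $\ell\ge2$ such that $K_F^\ell$ is very ample. Since $H^1(F,K_F^\ell)=0$, the sections of $K_F^\ell$ extend to a neighborhood of $F$. The coherent sheaf $f_*K_M^\ell\otimes\OO(n)$ on $\PP^1$ is globally generated for large $n$. Hence the global sections of $K_M^\ell\otimes f^*\OO(n)$ embed $F$. Together with $f$ they define a meromorphic map on $M$ that is an immersion near $F$. Thus $M$ is Moishezon.
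\end{proof}

\section{The contractions of $M$ with negative $S_k$}

We first record a form of the Bochner inequality. Let $s\not\equiv0$ be a holomorphic section of a Hermitian vector bundle with curvature $\Theta$ over a compact connected complex $n$-fold. Off the zero set of $s$ put $\rho_s=\langle\sqrt{-1}\Theta s,s\rangle/|s|^2$. This is a bounded real $(1,1)$-form. For $\epsilon>0$ one has
$$
\ddb\log(|s|^2+\epsilon)\ge-\frac{\langle\sqrt{-1}\Theta s,s\rangle}{|s|^2+\epsilon}.
$$
Integrate against a closed nonnegative $(n-1,n-1)$-form $\Psi$ and let $\epsilon\to0$. This gives
\begin{equation}\label{eq:boch}
\int\rho_s\wedge\Psi\ge0 .
\end{equation}

\begin{lemma}\label{lem:sub}
Suppose that $(M,\omega)$ has $S_k<0$. Let $\nu:Y\to M$ be a generically immersive holomorphic map from a compact connected complex manifold of dimension $d\ge k$. Then $K_Y\cdot[\nu^*\omega]^{d-1}>0$.
\end{lemma}

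\begin{proof}
Give $K_Y$ any Hermitian metric. Apply \eqref{eq:boch} with $\Psi=\nu^*\omega^{d-1}$ to the section $s=\bigwedge^dd\nu$ of $K_Y\otimes\nu^*\bigwedge^dT'M$. Where $\nu$ is an immersion, let $E_1,\dots,E_d$ be a unitary basis of $\Sigma=d\nu(T'Y)$. Then $\rho_s$ is the sum of the curvature form of $K_Y$ and the pull-back of the form $\sum_jR(\cdot,\cdot,E_j,\overline E_j)$. The trace of the latter over $\Sigma$ is $S_d(\Sigma)$. Hence
$$
2\pi\,K_Y\cdot[\nu^*\omega]^{d-1}+\frac1d\int_YS_d(\Sigma)\,\nu^*\omega^d\ge0 .
$$
Since $S_d<0$, the lemma follows.
\end{proof}

In particular, the rational manifolds of Corollary \ref{cor:rat} contain no Fano, abelian or Calabi--Yau submanifold of dimension at least two.

To compare $K_Y$ with $K_M$ we use Kawamata's subadjunction theorem \cite{Kaw}. The following form is \cite[Theorem 8.6.1]{Kol} combined with the usual tie-breaking \cite[Section 8.7]{Kol}; see also \cite{CH}.

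\medskip

{\it Let $\Delta$ be an effective $\QQ$-divisor on a projective manifold $M$, and let $A$ be ample. Let $F\subsetneq M$ be an irreducible subvariety with normalization $\bar F$. Suppose that, near a general point of $F$, the pair $(M,\Delta)$ is log canonical and its non-klt locus is $F$. Then for every rational $\epsilon>0$ there is an effective $\QQ$-divisor $\Gamma$ on $\bar F$ with}
$$
K_{\bar F}+\Gamma\sim_\QQ(K_M+\Delta+\epsilon A)|_{\bar F}.
$$

\begin{proof}[Proof of Theorem \ref{thm:mori}]
If $F=M$, apply Lemma \ref{lem:sub} to the identity map. Assume now that $F\ne M$, and let $z=\varphi(F)$. Near a general point of $F$, the zero set of the ideal $\mathfrak a=\mathfrak m_z\cdot\OO_M$ is $F$. Let $c>0$ be the log canonical threshold of $\mathfrak a$ at such a point; it is a rational number.

Embed $Z$ in a projective space. Choose an integer $n>c$ and general hyperplanes $D_1,\dots,D_n$ through $z$, and put
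$$
\Delta=\frac cn\sum_{j=1}^n\varphi^*D_j .
$$
On a log resolution of $\mathfrak a$, each $\varphi^*D_j$ pulls back to the divisor of $\mathfrak a$ plus a general member of a base point free system. These moving parts are smooth, they have normal crossings with each other and with the remaining divisors, and they occur in $\Delta$ with coefficient $c/n<1$. Therefore, near a general point of $F$, the pair $(M,\Delta)$ is log canonical with non-klt locus $F$. Moreover, $\Delta$ is numerically trivial on $F$.

Let $Y\to\bar F$ be a resolution and $\nu:Y\to M$ the induced map. Divisors contracted by $Y\to\bar F$ have degree zero with respect to $\nu^*\omega^{d-1}$. By subadjunction, for every rational $\epsilon>0$,
$$
K_Y\cdot[\nu^*\omega]^{d-1}=K_{\bar F}\cdot[\omega]^{d-1}\le(K_M+\epsilon A)\cdot[\omega]^{d-1}\cdot F .
$$
Let $\epsilon\to0$ and use Lemma \ref{lem:sub}. This gives $K_M\cdot[\omega]^{d-1}\cdot F>0$.

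In (i) the divisor $-K_M$ is ample on every fiber, and in (ii) it is numerically trivial on every fiber. In both cases $K_M\cdot[\omega]^{d-1}\cdot F\le0$ for each component $F$ of dimension $d\ge1$. So $d<k$.

In (iii), the cone and contraction theorems give the contraction of a $K_M$-negative extremal ray. By (i) its fibers have dimension at most one. By the theorem of Ando and Wi\'sniewski \cite{And,Wis}, such a contraction has a smooth target, and it is either a conic bundle or the blow-up of a smooth center of codimension two.
\end{proof}

\section{The non-projective case}

\begin{proof}[Proof of Proposition \ref{prop:kahler}]
(i) Let $(M,\omega)$ be a compact K\"ahler manifold bimeromorphic to $X$. A meromorphic map from a manifold to a torus is holomorphic, so there is a modification $\pi:M\to X$. The class $K_M$ is represented by an effective $\pi$-exceptional divisor. By the assumption on $X$, every component of this divisor is mapped to a point.

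Let $\alpha$ be the pull-back of a nonzero holomorphic $1$-form on $X$, and put $\Psi=\sqrt{-1}\alpha\wedge\bar\alpha\wedge\omega^{m-2}$. This form is closed and nonnegative, and it restricts to zero on each exceptional divisor. Hence
$$
\int_M\Ric(\omega)\wedge\Psi=0 .
$$
Where $\alpha\ne0$, let $E$ be a unit vector orthogonal to $\ker\alpha$. Then $\rho_\alpha=-R(\cdot,\cdot,E,\overline E)$. The trace of $\Ric(\omega)+\rho_\alpha$ over $\ker\alpha$ is therefore $S_{m-1}(\ker\alpha)$. By \eqref{eq:boch},
$$
0\le\int_M\big(\Ric(\omega)+\rho_\alpha\big)\wedge\Psi=\frac1{m(m-1)}\int_MS_{m-1}(\ker\alpha)\,|\alpha|^2\,\omega^m .
$$
So $S_{m-1}$ is not everywhere negative, and neither is $S_k$ for $k\le m-1$.

(ii) By Theorem \ref{thm:main}, an iterated point blow-up of an abelian surface has a K\"ahler metric with $S_2<0$. Deform the abelian surface slightly to a non-algebraic torus, and deform the successive centers with it. By the Kodaira--Spencer stability theorem \cite{MK}, the metric extends to a smooth family of K\"ahler metrics. This gives a non-projective K\"ahler surface $(M_1,g_1)$ with $S_2<0$.

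For $m>2$, let $(N,g_N)$ be a product of $m-2$ compact hyperbolic curves, so that its holomorphic sectional curvature $H_N$ is negative. Give $M_1\times N$ the metric $g_1+T^{-1}g_N$. A unit vector $v=(v_1,v_2)$ has
$$
H(v)=|v_1|^4H_1+T|v_2|^4H_N,
$$
where $H_1$ and $H_N$ are evaluated in the directions of $v_1$ and $v_2$. Identify the Grassmann bundles for different $T$ by rescaling $T'N$. Then $-S_2=a+Tb$, with $a$ and $b$ independent of $T$. Here $b\ge0$, and $b$ vanishes only on the planes $T'_xM_1$, where $a>0$. By $(*)$, we have $S_2<0$ for large $T$. The product is not projective, since it contains $M_1$.
\end{proof}

\end{document}
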